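# A sharp quantal-classical second law for coupled oscillators and non-Gaussian initial states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The measurement-free work $\mathbb W$ of the Wigner representation obeys a Crooks relation, and Kim proposed the second law $\Delta F\le\langle\mathbb W\rangle\le\Delta U$ for it. The upper bound was derived for cyclic driving of one thermal oscillator and otherwise supported numerically. We prove the stronger law
$$\Delta\mathcal F\le\langle\mathbb W\rangle\le\Delta\mathcal F+\frac{\tanh b_1}{b_1}\,(\Delta U-\Delta\mathcal F),\qquad b_1=\frac{\beta\hbar\omega_1}{2},$$
for any number of coupled oscillators under arbitrary linear driving. Here $\omega_1$ is the lowest final eigenfrequency and $\Delta\mathcal F$ is the non-equilibrium free energy difference. The coefficient is optimal for every final Hamiltonian and temperature. The initial state may be any Gaussian state, or a member of a convex class of non-Gaussian states that includes those prepared by finite microcanonical baths. For one oscillator the driving may also be anharmonic. The proof follows the quantum relative entropy along a dilation of phase space. It also shows that, within this class, thermal states minimize the Wigner entropy at fixed von Neumann entropy. An arbitrarily weak population inversion, or anharmonic driving of two modes, can violate even the original inequality.

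## I. Introduction

The Jarzynski equality and the Crooks theorem express the second law as an exact constraint on work fluctuations [1,2]. Their usual quantum versions define work by two projective energy measurements [3]. For a thermal initial state, the average of that work is the internal energy difference $\Delta U$. The first measurement erases initial coherence, however, and no state-independent measurement reproduces both the two-point statistics of incoherent states and the mean energy change of all states [4].

Kim [5] avoided these measurements by working with the Wigner function of a driven linear oscillator. He obtained a Crooks relation for a phase-space work $\mathbb W$ and proposed
$$\Delta F\le\langle\mathbb W\rangle\le\Delta U. \tag{1}$$
The two gaps are the dissipative heat $\mathbb Q_{\rm d}$ and the quantum heat $\mathbb Q_{\rm q}$. He derived $\mathbb Q_{\rm q}\ge0$ for equal initial and final frequencies and illustrated it by plots otherwise. He also stated an extension to partially thermal states.

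The sign of $\mathbb Q_{\rm q}$ depends on whether the relative entropy of two Wigner functions is smaller than that of the corresponding density operators. Phase-space fluctuation identities [6,7] and Wigner entropy production [8,9] have been studied in detail, but we know of no such comparison in this literature. Data processing does not supply one, because the Wigner function is not the outcome distribution of a measurement.

The known bounds on the Wigner entropy do not supply one either. This entropy is at least its vacuum value for passive states [10], and at least $\ln2\pi-\ln\mathrm{Tr}\hat\rho^2$ in general (see [12]). Neither bound is attained by a thermal state of nonzero temperature. For general Wigner-positive states, the vacuum bound has recently been disproved [11,12].

Here we prove the comparison with its optimal constant, for any number of modes and for a class of correlated non-Gaussian states. The resulting second law is Eq. (18). We connect the two relative entropies by dilating the Wigner function, which amounts to sending $\hbar$ to zero at fixed phase-space distribution.

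Several ingredients have precedents. Whether a dilated Wigner function is a state is the subject of the Narcowich–Wigner spectrum [13], and Frigerio et al. [14] showed that it is one for every single-mode passive state. Our estimate of the entropy growth is of the isoperimetric type of Ref. [15], and it uses a reduction to geometric distributions as in Beigi and Rahimi-Keshari [16]. De Palma [17] reached the Wehrl entropy through an analogous limit of infinite amplification.

Section II defines the work, and Sec. III derives the second law. Section IV treats non-thermal initial states and the limits of validity. We conclude in Sec. V and leave two technical arguments to the appendices.

## II. Phase-Space Formulation and Quantum Work

### A. Wigner function and thermal states

Consider $N$ modes with dimensionless quadratures, $[\hat x_j,\hat p_k]=i\delta_{jk}$. We write $z=(x_1,p_1,\dots,x_N,p_N)$ and $dz=\prod_j dx_j\,dp_j/2\pi$, and use the rescaled Wigner function $w_\rho=(2\pi)^NW_\rho$. It is continuous, satisfies $|w_\rho|\le2^N$, and gives $\mathrm{Tr}(\hat\rho\hat\rho')=\int w_\rho w_{\rho'}\,dz$.

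For functions of the actions $\mathbb I_j=(x_j^2+p_j^2)/2$ alone, $dz$ reduces to $\prod_jd\mathbb I_j$. The number states of one mode have
$$w_n(\mathbb I)=2(-1)^ne^{-2\mathbb I}L_n(4\mathbb I). \tag{2}$$
The products $w_{\mathbf n}=\prod_jw_{n_j}(\mathbb I_j)$ form an orthonormal basis for the square-integrable functions of the actions.

We denote von Neumann and Shannon entropies by $S$, and the quantum relative entropy by $S(\hat\rho\|\hat\sigma)$. For non-negative Wigner functions we put
$$h(w)=-\int w\ln w\,dz,\qquad D(w\|w')=\int w\ln(w/w')\,dz .$$

A thermal mode with $\nu=\langle2\hat n+1\rangle=\coth b$ has
$$\hat\sigma=2\sinh b\;e^{-b(\hat x^2+\hat p^2)},\qquad w_\sigma=\frac2\nu\,e^{-2\mathbb I/\nu}. \tag{3}$$
Its entropy is $s(\nu)=\frac{\nu+1}2\ln\frac{\nu+1}2-\frac{\nu-1}2\ln\frac{\nu-1}2$. We also need
$$\kappa(\nu)=\nu\,\mathrm{arccoth}\,\nu=b\coth b,\qquad \alpha(\nu)=\frac{\sinh2b}{2b}-1 .$$
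Both functions are positive and decrease with $\nu$, and $\kappa\to1$ as $\nu\to\infty$. Differentiation gives
$$\nu s'=\kappa,\qquad \nu\kappa'=-\alpha\kappa . \tag{4}$$
Thus $d\kappa/ds=-\alpha$ increases with $s$, so $\kappa$ is a convex function of $s$:
$$\kappa(y)\ge\kappa(\nu)-\alpha(\nu)\,[s(y)-s(\nu)]\qquad(y,\nu>1). \tag{5}$$

### B. Work and its Crooks relation

The isolated system starts in a state $\hat\rho_0$ with finite second moments and $w_{\rho_0}\ge0$. It evolves unitarily into $\hat\rho_\tau$. The final Hamiltonian is quadratic and positive definite, with eigenfrequencies $\omega_1\le\dots\le\omega_N$. We use its normal modes as coordinates and set
$$b_j=\beta\hbar\omega_j/2,\qquad\theta_j=\tanh b_j .$$
Its Gibbs state $\hat\sigma$ is a product of the states (3) and has free energy $F_\tau$.

We call the driving *linear* if the Hamiltonian is at most quadratic at all times. Arbitrary time-dependent couplings and forces are allowed. The evolution is then a Gaussian unitary, and the Wigner propagator $T(z_\tau|z_0)$ is a delta function on the classical trajectory.

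Let $U_0$ be the initial mean energy. We use the non-equilibrium free energy [18] for the initial state and define
$$\Delta\mathcal F=F_\tau-[U_0-S(\hat\rho_0)/\beta],\qquad \mathbb W=\Delta\mathcal F+\frac1\beta\ln\frac{w_{\rho_0}(z_0)}{w_\sigma(z_\tau)} . \tag{6}$$
For an initial Gibbs state at inverse temperature $\beta$, we have $\Delta\mathcal F=\Delta F$, and for $N=1$ the work (6) is exactly that of Ref. [5].

The forward and backward joint distributions are $\mathbb P^{(\rm f)}=Tw_{\rho_0}$ and $\mathbb P^{(\rm b)}=Tw_\sigma$. As in Ref. [5], they satisfy
$$\mathbb P^{(\rm f)}=\mathbb P^{(\rm b)}e^{\beta(\mathbb W-\Delta\mathcal F)} . \tag{7}$$
The Jarzynski equality follows whenever $w_{\rho_0}>0$ almost everywhere.

The average work involves only the marginals of $\mathbb P^{(\rm f)}$. With $m_j=\mathrm{Tr}[\hat\rho_\tau(\hat x_j^2+\hat p_j^2)]$, Eq. (3) gives
$$\Sigma_W:=\beta(\langle\mathbb W\rangle-\Delta\mathcal F)=-h(w_{\rho_0})+\sum_j[\theta_jm_j-\ln2\theta_j], \tag{8}$$
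$$\Sigma:=\beta(\Delta U-\Delta\mathcal F)=-S(\hat\rho_0)+\sum_j[b_jm_j-\ln(2\sinh b_j)]. \tag{9}$$
The two heats are $\mathbb Q_{\rm d}=\Sigma_W/\beta$ and $\mathbb Q_{\rm q}=(\Sigma-\Sigma_W)/\beta$. For anharmonic driving the propagator need not be positive, but Eq. (8) still defines the average work when the $m_j$ are finite.

## III. The Second Law in Sharp Form

### A. Dilation and admissible initial states

Let $\hat\rho=\sum_{\mathbf n}P(\mathbf n)|\mathbf n\rangle\langle\mathbf n|$ have finite means $\nu_j=\langle2\hat n_j+1\rangle$. For $\lambda\ge1$, expand its dilated Wigner function as
$$\lambda^{-N}w_\rho(z/\sqrt\lambda)=\sum_{\mathbf n}P_\lambda(\mathbf n)\,w_{\mathbf n}(z).$$
We write $\hat\rho\in\mathcal C_N$ if no dilation has a population inversion:
$$P_\lambda(\mathbf n+\mathbf e_j)\le P_\lambda(\mathbf n)\quad\text{for all }\lambda\ge1,\ \mathbf n,\ j. \tag{10}$$
Here $\mathbf e_j$ is the $j$th unit vector. The class $\mathcal C_N$ is closed under permutations of the modes and under finite-energy mixtures. Tensor products of such states again satisfy (10).

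We call $\hat\rho_0$ *admissible* if it is obtained from a member of $\mathcal C_N$ by a Gaussian unitary. Admissible states can therefore carry energy coherence and entanglement.

Dilation sends the thermal state with parameter $\nu$ to the one with parameter $\lambda\nu$. By Williamson's theorem, every Gaussian state is therefore admissible. Explicit non-Gaussian families follow in Sec. IV.

For $\hat\rho\in\mathcal C_N$, Appendix A establishes three facts.

**(a)** $P_\lambda$ is a probability distribution with means $\langle2n_j+1\rangle=\lambda\nu_j$, and it is strictly positive for $\lambda>1$. It thus defines a state $\hat\rho_\lambda$.

**(b)** The Husimi function $Q_\lambda$ of $\hat\rho_\lambda$ obeys $\lambda^NQ_\lambda(\sqrt\lambda z)\to w_\rho(z)$ pointwise as $\lambda\to\infty$. The limit $w_\rho$ is a probability density with $\int2\mathbb I_jw_\rho\,dz=\nu_j$.

**(c)** $S(\hat\rho_\lambda)$ is locally absolutely continuous on $[1,\infty)$, and almost everywhere
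$$\lambda\frac{dS(\hat\rho_\lambda)}{d\lambda}=\sum_{j,\mathbf n}\frac{n_j+1}2\,[P_\lambda(\mathbf n)+P_\lambda(\mathbf n+\mathbf e_j)]\ln\frac{P_\lambda(\mathbf n)}{P_\lambda(\mathbf n+\mathbf e_j)}. \tag{11}$$

### B. Entropy growth under dilation

We first bound the sum (11) for one mode. Let $P_n$ be a positive, non-increasing distribution with finite mean, so that $P_n=O(n^{-2})$. Put
$$c_n=P_n-P_{n+1},\qquad\mu_n=(n+1)c_n,\qquad y_n=\frac{P_n+P_{n+1}}{c_n}>1 .$$
Indices with $c_n=0$ contribute nothing and are omitted. Summation by parts gives $\sum_n\mu_n=1$. The sum (11) becomes
$$\Gamma(P)=\sum_n\mu_n\kappa(y_n).$$

Since $P_n=c_n(y_n+1)/2$ and $P_{n+1}=c_n(y_n-1)/2$, we have
$$P_n\ln P_n-P_{n+1}\ln P_{n+1}=c_n[\ln c_n+s(y_n)].$$
Multiply by $n+1$ and sum by parts. The boundary term vanishes, and
$$\sum_n\mu_ns(y_n)=-\sum_n\mu_n\ln c_n-S(P).$$

The first term on the right is the entropy of the bivariate distribution $(k,l)\mapsto c_{k+l}$. Both of its marginals equal $P$, so subadditivity bounds that term by $2S(P)$. Hence $\sum_n\mu_ns(y_n)\le S(P)$; compare the tensorization step of Ref. [16].

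Averaging Eq. (5) with the weights $\mu_n$ now yields
$$\Gamma(P)\ge\kappa(\nu)-\alpha(\nu)\,[S(P)-s(\nu)]\qquad\text{for every }\nu>1. \tag{12}$$

For $N$ modes, fix $j$ and condition on all occupation numbers other than $n_j$. By (a) and (10), the conditional distribution of $n_j$ meets the hypotheses of (12) when $\lambda>1$. The $j$th part of (11) is the average of $\Gamma$ over these conditional distributions.

Let $S_j$ be the conditional entropy of $n_j$ given the other occupation numbers. For any choice of numbers $v_j>1$, we obtain
$$\lambda\frac{dS(\hat\rho_\lambda)}{d\lambda}\ge\sum_j\big\{\kappa(v_j)-\alpha(v_j)[S_j-s(v_j)]\big\}. \tag{13}$$

### C. From the quantum to the Wigner relative entropy

Choose $v_j=\lambda\coth b_j$. These are the parameters of the dilated Gibbs state $\hat\sigma_\lambda$. By (3) and (a),
$$R(\lambda):=S(\hat\rho_\lambda\|\hat\sigma_\lambda)=\sum_jC_j-S(\hat\rho_\lambda),\qquad C_j=s(v_j)+(\theta_j\nu_j-1)\,\kappa(v_j).$$
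Here $C_j$ is the cross entropy between the $j$th marginals of $\hat\rho_\lambda$ and $\hat\sigma_\lambda$. Equation (4) gives
$$\lambda\frac{dC_j}{d\lambda}=\kappa(v_j)-\alpha(v_j)[C_j-s(v_j)].$$
Summing over $j$ and subtracting (13), we find
$$\lambda R'\le-\sum_j\alpha(v_j)\,(C_j-S_j). \tag{14}$$

A cross entropy is at least the entropy, and conditioning lowers entropy, so $C_j\ge S_j$. The chain rule gives $\sum_jS_j\le S(\hat\rho_\lambda)$. Also $\alpha(v_j)\ge\alpha(v_1)$, since $v_1$ is the largest parameter. Thus (14) implies $\lambda R'\le-\alpha(v_1)R$. By Eq. (4), this means
$$\frac{d}{d\lambda}\,\frac{R(\lambda)}{\kappa(\lambda\coth b_1)}\le0. \tag{15}$$

It remains to take $\lambda\to\infty$. Heterodyne detection cannot increase relative entropy, so $R(\lambda)$ is at least the relative entropy of the two Husimi functions. That quantity is unchanged by rescaling $z$. We apply (b) and Fatou's lemma to the non-negative integrand $f\ln(f/g)-f+g$, with $f$ and $g$ the rescaled Husimi functions. This gives $\liminf R(\lambda)\ge D(w_\rho\|w_\sigma)$.

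The denominator in (15) tends to one, and therefore
$$S(\hat\rho\|\hat\sigma)\ge\kappa_1D(w_\rho\|w_\sigma),\qquad\kappa_1=b_1\coth b_1,\qquad\hat\rho\in\mathcal C_N. \tag{16}$$

### D. Arbitrary driving

Let $\hat\rho_0$ be admissible and the driving linear. Then $\hat\rho_\tau=\hat G\hat\rho\hat G^\dagger$, where $\hat G$ is a Gaussian unitary and $\hat\rho\in\mathcal C_N$ is diagonal in the final normal modes. The states $\hat\rho$ and $\hat\rho_0$ have the same $S$ and the same $h$.

Write $\hat G^\dagger\hat z\hat G=\mathsf G\hat z+d$ with $\mathsf G$ symplectic. Since $\hat\rho$ is number-diagonal,
$$m_j=\sum_kB_{jk}\nu_k+|d_j|^2. \tag{17}$$
Here $d_j$ is the displacement of mode $j$, and $B_{jk}$ is half the sum of the squared entries of the $2\times2$ block $\mathsf G_{jk}$.

For every symplectic $\mathsf G$, the matrix $B$ dominates some doubly stochastic matrix entrywise [19, Theorem 6]. By Birkhoff's theorem, $(m_j)$ therefore dominates a convex combination of the permuted vectors $(\nu_{\pi(j)})$.

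Regard $\Sigma_W$ and $\Sigma-\kappa_1\Sigma_W$ as affine functions of $(m_j)$, through Eqs. (8) and (9). Their coefficients $\theta_j$ and $b_j-\kappa_1\theta_j$ are non-negative, because $b\coth b$ increases with $b$. It therefore suffices to show that both functions are non-negative at $m_j=\nu_{\pi(j)}$.

At such a point, $\Sigma_W=D(w_{\rho'}\|w_\sigma)$ and $\Sigma=S(\hat\rho'\|\hat\sigma)$, where $\hat\rho'\in\mathcal C_N$ is $\hat\rho$ with its modes permuted. The two signs then follow from $D\ge0$ and Eq. (16).

For $N=1$, linearity is unnecessary. The populations of $\hat\rho$ do not increase, so $\hat\rho$ is passive: no unitary lowers its mean occupation. Hence $m_1\ge\nu_1$ for every unitary evolution, and the same argument applies.

We have proved our main result.

**Second law.** *Let $\hat\rho_0$ be admissible. Suppose that the driving is linear, or that $N=1$ and the evolution is any unitary with finite final energy. Then*
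$$\boxed{\;\Delta\mathcal F\le\langle\mathbb W\rangle\le\Delta\mathcal F+\frac{\tanh b_1}{b_1}\,(\Delta U-\Delta\mathcal F)\le\Delta U\;} \tag{18}$$

The coefficient cannot be lowered for any final Hamiltonian or temperature. To see this, start from $\hat\sigma$ and let a cyclic force displace mode 1 only. Then $\Sigma=b_1|d_1|^2$ and $\Sigma_W=\theta_1|d_1|^2$, so the middle inequality is an equality.

### E. Comments on the results

First, Eq. (18) gives the quantum heat a lower bound in terms of the dissipative heat:
$$\mathbb Q_{\rm q}\ge(b_1\coth b_1-1)\,\mathbb Q_{\rm d}. \tag{19}$$
Kim's formula for cyclic driving of a thermal oscillator is an equality case. Equation (19) also proves that $\mathbb Q_{\rm q}\ge\mathbb Q_{\rm d}$ whenever $b_1\ge2$, which explains the low-temperature behavior in Fig. 3 of Ref. [5].

Second, the free energy difference is now bounded on both sides by averages over the forward process:
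$$\langle\mathbb W\rangle-\frac{\mathbb Q_{\rm q}}{\kappa_1-1}\le\Delta\mathcal F\le\langle\mathbb W\rangle .$$

Third, when all $b_j$ are equal, the energies cancel in Eq. (16), leaving
$$\kappa_1[h(w_\rho)-h(w_\sigma)]\ge S(\hat\rho)-S(\hat\sigma).$$
Choose the temperature so that the right side vanishes. For every admissible state with $S(\hat\rho)=Ns(\nu)$, we obtain
$$-\int W_\rho\ln W_\rho\;d^Nx\,d^Np\ \ge\ N\ln(\pi e\nu). \tag{20}$$
The case $S=0$ is immediate, since the vacuum is the only pure state in $\mathcal C_N$. Products of identical thermal states attain equality.

On this class, Eq. (20) improves both the vacuum bound and the purity bound quoted in Sec. I. It is the Wigner counterpart of the Wehrl-entropy theorem of Ref. [17]. The counterexamples of Refs. [11,12] show that it cannot hold for all Wigner-positive states.

## IV. Non-Thermal Initial States

### A. States prepared by a finite bath

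Call a $K$-mode state *isotropic* if it is a function $f$ of the total occupation number. The group $U(K)$ of mode rotations acts irreducibly on each number sector and transitively on the spheres of $\mathbb R^{2K}$. A state is therefore isotropic exactly when its characteristic function $\chi(\xi)=\langle e^{i\xi\cdot\hat z}\rangle$ depends only on $|\xi|$.

Tracing out one mode of an isotropic state leaves the populations
$$P(\mathbf n)=\sum_{k\ge|\mathbf n|}f(k),\qquad|\mathbf n|=\sum_jn_j. \tag{21}$$
These do not increase in any $n_j$.

Now take $M$ identical oscillators in any isotropic state of finite energy, for example a microcanonical one. We claim that *if $M\ge2N+2$, the reduced state of $N$ of them lies in $\mathcal C_N$.*

To prove this, put $K=N+1$ and apply the two-mode squeezing
$$\hat a_j\mapsto\sqrt{\tfrac{\lambda+1}2}\;\hat a_j+\sqrt{\tfrac{\lambda-1}2}\;\hat a_{j+K}^\dagger,\qquad j=1,\dots,K.$$
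The squares of the two coefficients add up to $\lambda$. The first $K$ modes are then in a state with characteristic function $\chi(\sqrt\lambda\,|\xi|)$, which is again isotropic. Its $N$-mode marginal is precisely the dilation of the original reduced state. Equation (21) gives (10), which proves the claim.

For $N=1$ and $M=4$, the reduced populations are $P_n=\sum_{k\ge n}\binom{k-n+2}{2}f(k)$. Taking differences three times recovers $f$, and summing three times reverses this step. Thus Eq. (18) holds for every number-diagonal state of finite energy with
$$P_n-3P_{n+1}+3P_{n+2}-P_{n+3}\ge0\quad\text{for all }n. \tag{22}$$
This test makes no reference to dilations. It admits non-classical states of finite rank, such as $\frac34|0\rangle\langle0|+\frac14|1\rangle\langle1|$.

### B. Incompletely thermalized states

By convexity, the partially thermal state $(1-\gamma)\hat\rho_\beta+\gamma\hat\rho'$ is admissible for every thermal $\hat\rho_\beta$, every $\hat\rho'\in\mathcal C_1$ and all $0\le\gamma\le1$.

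A second family comes from interrupted relaxation. A phase-insensitive Gaussian channel acts as
$$\chi(\xi)\mapsto\chi(\sqrt\eta\,\xi)\,e^{-\zeta|\xi|^2/4},\qquad\zeta\ge|1-\eta|.$$
Such channels preserve passivity [20]. Indeed, a passive state is the marginal of the two-mode isotropic state with $f(k)=P_k-P_{k+1}$ (cf. [14]), and applying the channel to both modes preserves isotropy.

Dilating the output replaces $(\eta,\zeta)$ by $(\lambda\eta,\lambda\zeta)$. If $\zeta\ge\eta$, this is again a channel for every $\lambda\ge1$. The output of any finite-energy passive state then lies in $\mathcal C_1$.

Weak damping by a bath with thermal parameter $\nu_B$ has $\zeta=(1-\eta)\nu_B$. Every finite-energy passive state therefore becomes admissible once
$$1-\eta\ge\frac1{1+\nu_B}.$$
At high temperature this is a small fraction of the full relaxation.

### C. General passive states

For a single-mode passive state outside $\mathcal C_1$, we have not proved Eq. (18). A weaker statement holds for all passive states of finite energy. Appendix B shows that
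$$h(w_\rho)\ge S(\hat\rho). \tag{23}$$

Take such a state as $\hat\rho_0$, and allow any unitary evolution with finite final energy. The argument of Sec. III D still gives $\Sigma_W\ge0$. Equations (8), (9) and (23) give
$$\beta\mathbb Q_{\rm q}\ge m_1(b_1-\tanh b_1)-\ln\cosh b_1 .$$
The right side is smallest at $\coth b_1=m_1$, where it equals
$$s(m_1)-1-\ln\frac{m_1}2=-\sum_{k\ge1}\frac{m_1^{-2k}}{2k(2k+1)}\ge-\frac{1-\ln2}{m_1^2}.$$
Consequently,
$$\Delta\mathcal F\le\langle\mathbb W\rangle\le\Delta U+\frac{1-\ln2}{\beta\,m_1^2}. \tag{24}$$

### D. Comments on the hypotheses

*The non-equilibrium free energy is needed.* For partially thermal states, Ref. [5] states Eq. (1) with the equilibrium difference $\Delta F$. Consider a number-diagonal state with mean $\nu$ and a small adiabatic change $\delta\omega$ of its frequency $\omega$. Then
$$\Delta U=\tfrac12\hbar\nu\,\delta\omega,\qquad\Delta F=\tfrac12\hbar\coth(\beta\hbar\omega/2)\,\delta\omega+O(\delta\omega^2).$$
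Whenever $\nu$ differs from its thermal value, one sign of $\delta\omega$ gives $\Delta U<\Delta F$. Equation (1) then fails for every definition of work.

*A weak population inversion can make the quantum heat negative.* Take $N=1$ and $q=e^{-2b_1}$, and let
$$\hat\rho_0=\frac{\hat\sigma+\epsilon(1-q)|1\rangle\langle1|}{Z},\qquad Z=1+\epsilon(1-q).$$
Write $w_\sigma=(1-q)g$, where $g=\frac2{1+q}e^{-2\theta_1\mathbb I}\ge e^{-2\mathbb I}$. Since $w_1\ge-2e^{-2\mathbb I}$, this state has a positive Wigner function for $0<\epsilon<1/2$.

Without driving, $\Delta U=0$ and $\beta\langle\mathbb W\rangle=D(w_{\rho_0}\|w_\sigma)-S(\hat\rho_0\|\hat\sigma)$. With $\phi(x)=(1+x)\ln(1+x)$, this reads
$$\frac{Z\beta\langle\mathbb W\rangle}{1-q}=\int g\,\phi(\epsilon w_1/g)\,d\mathbb I-q\,\phi(\epsilon/q).$$
For $\theta_1\le1/2$, the ratio $w_1/g$ is uniformly bounded, so the integrand is dominated by a multiple of $|w_1|$. We may therefore let $q\to1$, and hence $g\to1$, under the integral. Using $\int w_1=\int w_1^2=1$ and $\int w_1^3=4/27$, we find the limit
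$$\int\phi(\epsilon w_1)\,d\mathbb I-\phi(\epsilon)=\frac{23}{162}\,\epsilon^3+O(\epsilon^4).$$
For every sufficiently small $\epsilon$, we thus have $\langle\mathbb W\rangle>\Delta U$ at sufficiently high temperature. The only inversion is $P_1/P_0=q+\epsilon$, which is arbitrarily close to one.

*For two modes, linearity cannot be dropped.* Start from $\hat\sigma$ and let a cyclic evolution exchange $|2,0\rangle$ and $|0,1\rangle$, leaving the other number states fixed. The population difference $r=P(2,0)-P(0,1)$ has the sign of $b_2-2b_1$. Here $\Delta F=0$, and
$$\beta\Delta U=2r(b_2-2b_1),\qquad\beta\langle\mathbb W\rangle=2r(\tanh b_2-2\tanh b_1).$$
For $b_1=1$, the last bracket is below $-1/2$. The choice $b_2=3$ gives $\langle\mathbb W\rangle<\Delta F$, and $b_2=3/2$ gives $\langle\mathbb W\rangle>\Delta U$. Either half of Eq. (1) can therefore fail.

## V. Conclusion

We have replaced the proposed inequality (1) by the sharp second law (18). It holds for linearly driven oscillator networks of any size and coupling strength, and for anharmonic driving of one oscillator. Its initial states include all Gaussian states, the finite-bath states of Sec. IV A, and the incompletely thermalized states of Sec. IV B. The underlying monotonicity (15) also yields the optimal comparison (16) of the two relative entropies and the entropy bound (20).

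It remains open whether Eq. (18) holds for every single-mode passive state. For that larger class we have proved only Eqs. (23) and (24).

## Appendix A: Proof of properties (a)–(c)

The Laguerre generating function gives, for $0<u\le1$,
$$\sum_n\Big(\frac{1-u}{1+u}\Big)^nw_n(\mathbb I)=(1+u)\,e^{-2u\mathbb I}. \tag{A1}$$
Differentiating and comparing coefficients yields $2\mathbb I\,w_n'=nw_{n-1}-w_n-(n+1)w_{n+1}$.

The coefficient $P_\lambda(\mathbf n)=\int w_\rho(z)\,w_{\mathbf n}(\sqrt\lambda z)\,dz$ is smooth in $\lambda$. It therefore satisfies
$$\lambda\partial_\lambda P_\lambda(\mathbf n)=\sum_j[J_j(\mathbf n-\mathbf e_j)-J_j(\mathbf n)],\qquad J_j(\mathbf n)=\frac{n_j+1}2[P_\lambda(\mathbf n)+P_\lambda(\mathbf n+\mathbf e_j)], \tag{A2}$$
with $J_j=0$ at $n_j=-1$.

**Property (a).** The sequence $P_\lambda$ is square summable and non-increasing in each index, so it is non-negative. Put $\Lambda(\mathbf u)=\int w_\rho\,e^{-2\sum_ju_j\mathbb I_j}dz$ for $u_j>0$. By (A1),
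$$\sum_{\mathbf n}P_\lambda(\mathbf n)\prod_j\Big(\frac{1-u_j}{1+u_j}\Big)^{n_j}=\Lambda(\lambda\mathbf u)\prod_j(1+u_j). \tag{A3}$$
At $\lambda=1$, finiteness of the means implies
$$\Lambda(\mathbf u)=1-\sum_j\nu_ju_j+o(|\mathbf u|). \tag{A4}$$
For general $\lambda$, the right side of (A3) is then $1-\sum_j(\lambda\nu_j-1)u_j+o(|\mathbf u|)$. Since $P_\lambda\ge0$, this gives its normalization and its means.

Suppose $P_\lambda(\mathbf n)=0$ for some $\lambda>1$, and choose such an $\mathbf n$ with minimal $|\mathbf n|$. Normalization and (10) exclude $\mathbf n=0$. The $\lambda$-derivative of $P_\lambda(\mathbf n)$ vanishes at this interior minimum. But the right side of (A2) equals $\frac12\sum_jn_jP_\lambda(\mathbf n-\mathbf e_j)>0$, a contradiction.

**Property (b).** The Husimi function is a Gaussian smoothing of the Wigner function, so
$$\lambda^NQ_\lambda(\sqrt\lambda z)=\int w_\rho(z')\,(2\lambda)^Ne^{-\lambda|z-z'|^2}dz'.$$
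This tends to $w_\rho(z)$ because $w_\rho$ is bounded and continuous. In particular $w_\rho\ge0$. Its normalization and moments follow from (A4).

**Property (c).** For $0<\varepsilon<1$, put $f_\varepsilon(x)=-\int_0^x\ln\max(y,\varepsilon)\,dy$. Its derivative is bounded on $[0,1]$, and $\sum_{\mathbf n}J_j(\mathbf n)=\lambda\nu_j/2$ is finite. We may therefore integrate (A2) term by term and sum by parts:
$$\Big[\sum_{\mathbf n}f_\varepsilon(P_\lambda(\mathbf n))\Big]_{\lambda_1}^{\lambda_2}=\int_{\lambda_1}^{\lambda_2}\frac{d\lambda}\lambda\sum_{j,\mathbf n}J_j(\mathbf n)\ln\frac{\max(P_\lambda(\mathbf n),\varepsilon)}{\max(P_\lambda(\mathbf n+\mathbf e_j),\varepsilon)} .$$
As $\varepsilon\downarrow0$, each endpoint sum increases to $S(\hat\rho_\lambda)+1$, which is finite because the energy is finite. By (10), every term on the right is non-negative and increases to its limit. Monotone convergence gives the integrated form of Eq. (11), and hence (c).

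## Appendix B: Proof of Eq. (23)

Passive states have non-negative, normalized Wigner functions [10]. One way to see this uses the isotropic extension of Sec. IV B: by isotropy, $W_\rho$ is the joint density of the commuting operators $\hat x_1$ and $\hat x_2$.

Fix $\ell>0$ and put $\hat Y=\sum_n(P_n-\ell)_+|n\rangle\langle n|$, where $x_+=\max(x,0)$. Its eigenvalues do not increase, so $w_Y\ge0$. Pointwise, therefore,
$$(w_\rho-\ell)_+^2\ge2w_Y(w_\rho-\ell)-w_Y^2 .$$
Integration gives
$$\int(w_\rho-\ell)_+^2\,dz\ge2\,\mathrm{Tr}(\hat Y\hat\rho)-2\ell\,\mathrm{Tr}\hat Y-\mathrm{Tr}\hat Y^2=\sum_n(P_n-\ell)_+^2 .$$

For $x\ge0$, define the non-positive function $\psi_\ell(x)=x^2-2\ell x-(x-\ell)_+^2$. Since $\int w_\rho=\sum_nP_n$ and $\int w_\rho^2=\sum_nP_n^2$, the last inequality says that
$$\int\psi_\ell(w_\rho)\,dz\le\sum_n\psi_\ell(P_n). \tag{B1}$$
For $0\le x\le2$,
$$\int_0^2\psi_\ell(x)\,\frac{d\ell}{\ell^2}=2x\ln\frac x2-\frac{x^2}2 .$$
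Integrate (B1) against $d\ell/\ell^2$ over $(0,2)$, using Tonelli's theorem and $0\le w_\rho\le2$. The linear and quadratic terms agree on the two sides. What remains is $\int w_\rho\ln w_\rho\,dz\le\sum_nP_n\ln P_n$, which is Eq. (23).

## References

[1] C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997).

[2] G. E. Crooks, Phys. Rev. E **60**, 2721 (1999).

[3] M. Campisi, P. Hänggi, and P. Talkner, Rev. Mod. Phys. **83**, 771 (2011).

[4] M. Perarnau-Llobet, E. Bäumer, K. V. Hovhannisyan, M. Huber, and A. Acín, Phys. Rev. Lett. **118**, 070601 (2017).

[5] I. Kim, *Quantal-classical fluctuation relation and the second law of thermodynamics: The quantum linear oscillator*, arXiv:2003.01264.

[6] S. Deffner, EPL **103**, 30001 (2013).

[7] O. Brodier, K. Mallick, and A. M. Ozorio de Almeida, arXiv:1912.04969.

[8] J. P. Santos, G. T. Landi, and M. Paternostro, Phys. Rev. Lett. **118**, 220601 (2017).

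[9] H. Xu, Z. Xie, and J. Liu, arXiv:2612.30092.

[10] Z. Van Herstraeten and N. J. Cerf, Phys. Rev. A **104**, 042211 (2021).

[11] Z. He, arXiv:2609.13312.

[12] Z. Van Herstraeten, N. J. Cerf, and U. Chabaud, arXiv:2609.24670.

[13] T. Bröcker and R. F. Werner, J. Math. Phys. **36**, 62 (1995).

[14] M. Frigerio, Z. Van Herstraeten, H. Herbi, J. Davis, N. C. Dias, J. N. Prata, M. Walschaers, and U. Chabaud, arXiv:2611.03544.

[15] G. De Palma, D. Trevisan, and V. Giovannetti, arXiv:1605.00441.

[16] S. Beigi and S. Rahimi-Keshari, arXiv:2311.09572.

[17] G. De Palma, arXiv:1703.02552.

[18] M. Esposito and C. Van den Broeck, EPL **95**, 40004 (2011).

[19] R. Bhatia and T. Jain, J. Math. Phys. **56**, 112201 (2015).

[20] G. De Palma, D. Trevisan, and V. Giovannetti, arXiv:1511.00293.
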